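\documentclass{amsart}

\usepackage{amsthm, amssymb, amsmath, amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\spinc}{\ensuremath{{\rm spin^c}}}

\begin{document}
\title[Baas-Sullivan singularities and Moore spaces]{Geometric $K$-homology with Baas-Sullivan singularities via Moore spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Deeley's two main theorems on the geometric $K$-homology of manifolds with Baas-Sullivan singularities: the generalized Bockstein sequence and the uniqueness theorem. Both follow from one isomorphism, which replaces singular cycles over a space by nonsingular cycles over its product with a Moore space. The isomorphism comes from the Five Lemma, applied to bordism groups. Neither normal bundles of singular manifolds nor normal bordism is needed.
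\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the Baum-Douglas model of $K$-homology \cite{BD} when the manifolds in its cycles have singularities in the sense of Baas \cite{Baas}. Fix a closed \spinc-manifold $P$. A $P$-manifold is a \spinc-manifold $Q$ whose boundary is given as a product $\beta Q\times P$. Using these objects as cycles, Deeley \cite{Dee} associated a group $K_*(X;P;A)$ to a finite CW-complex $X$ and a unital $C^*$-algebra $A$. When $P$ has trivial stable normal bundle, he proved two main theorems about it \cite[Theorems 3.10 and 3.11]{Dee}. The group is related to the nonsingular group $K_*(X;A)$ by a Bockstein sequence, and up to natural isomorphism it depends only on the class of $P$ in $K_*(pt)$.

The proof of the first theorem in \cite{Dee} follows the case of $\Z/k\Z$-manifolds \cite{Dee1}, which in turn follows Jakob \cite{Jak} and Raven \cite{Rav}. One constructs normal bundles for $P$-manifolds, compares iterated vector bundle modifications, and shows that the equivalence relation on singular cycles is normal bordism. Exactness is then checked at each of three places. The second theorem has a separate and longer proof, in which manifolds and $K$-theory cocycles are glued by hand.

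Our approach is to remove the singularities. Let $Y$ be the mapping cone of a map of spheres whose degree is the index of $P$. Gluing a singular cycle to one fixed $P$-manifold over $Y$ produces a nonsingular cycle over $X\times Y$. On bordism groups, this operation maps the exact sequence of Baas to the Puppe sequence of $Y$. By the Five Lemma it becomes an isomorphism once two cycles of index one are inverted. Since this holds for every $X$, the operation also matches the vector bundle modifications on the two sides. The result is an isomorphism
\[
K_*(X;P;A)\cong \widetilde K_{*+1}(X\times Y;A)
\]
(Theorem \ref{thm:moore}). The Bockstein sequence (Theorem \ref{thm:bock}) is then the Puppe sequence, and the uniqueness theorem (Theorem \ref{thm:unique}) holds because $Y$ depends only on the class of $P$.

Several ingredients are well known. The description of $\Z/k\Z$-bordism by Moore spaces goes back to Sullivan; see \cite{MS}, and \cite[Chapter VIII]{Rud} for the homotopy theory of general singularities. Cycles over $X\times Y$ are mentioned as a model for coefficients in the introduction of \cite{Dee1}. The glued manifold in Definition \ref{def:rho} is familiar from products of manifolds with singularities \cite{MS, SY}. Related gluings occur in \cite{Dee}, in the proof of uniqueness and in the example of the circle. For $P$ a finite set and $A=\C$, the group was identified with analytic $K$-homology with coefficients in \cite{Dee2}, using the Bockstein sequence as an input. Our contribution is to obtain the identification first, for general $P$ and $A$, without analysing the equivalence relation on singular cycles. We use no result of \cite{Dee, Dee1, Dee2}. The inputs are classical bordism theory, the index theorem, and the Baum-Douglas isomorphism for nonsingular cycles.

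The three theorems are proved in Section \ref{sec:main}. Their hypothesis on $P$, Definition \ref{def:adm}, includes the one used in \cite{Dee}. The remaining sections contain the application to assembly, examples, and an extension to other $P$.

The following notation is fixed throughout. The space $X$ is a finite CW-complex and $A$ is a unital $C^*$-algebra. Manifolds are smooth, compact and \spinc, and may have components of different dimensions. Groups are graded by dimension modulo two unless we say otherwise. The dimensions of the components of $P$ all have the same parity $p\in\{0,1\}$. The integer $k$ is the index of the Dirac operator of $P$, with $k=0$ if $p=1$. Corners are straightened, and vector bundles smoothed, without comment. The symbol $\pm$ denotes a sign that depends only on degrees.

\section{Preliminaries}
\subsection{Bordism with singularities}
\begin{define}
A \emph{$P$-manifold} consists of a manifold $Q$, a closed manifold $\beta Q$, and a \spinc-diffeomorphism $\partial Q\cong\beta Q\times P$. Its \emph{singular space} $\hat Q$ is obtained by attaching $Q$ to $\beta Q$ along the projection $\partial Q\to\beta Q$. A \emph{null-bordism} of it is a pair of manifolds $(\bar Q,\beta\bar Q)$ with
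\[
\partial\bar Q=Q\cup(\beta\bar Q\times P),\qquad \partial\beta\bar Q=-\beta Q .
\]
Its singular space is formed in the same way. These objects lie \emph{over} a space $Z$ if their singular spaces are equipped with maps to $Z$.
\end{define}

Write $\Omega_*(Z)$ for the bordism group of closed manifolds over $Z$, and $\Omega^P_*(Z)$ for that of $P$-manifolds over $Z$. Put
\[
\Phi(M)=M\times P,\qquad r(M)=(M,\emptyset),\qquad \delta(Q,\beta Q)=\beta Q .
\]
We recall the exact sequence of Baas \cite[Theorem 3.2]{Baas}, with its proof.

\begin{lemma}\label{lem:baas}
For every space $Z$, there is a long exact sequence
\[
\cdots\to\Omega_{*-p}(Z)\xrightarrow{\ \Phi\ }\Omega_*(Z)\xrightarrow{\ r\ }\Omega^P_*(Z)\xrightarrow{\ \delta\ }\Omega_{*-p-1}(Z)\to\cdots
\]
\end{lemma}
\begin{proof}
All manifolds are over $Z$. A null-bordism of $M\times P$ is the same thing as a $P$-manifold with $\beta Q=M$, so $\ker\Phi={\rm im}\,\delta$. A null-bordism of the $P$-manifold $(M,\emptyset)$ is an ordinary null-bordism of $M\sqcup(N\times P)$ for some closed $N$, so $\ker r={\rm im}\,\Phi$. Clearly $\delta r=0$. Finally, if $\beta Q=\partial N$, then $M=Q\cup(-N\times P)$ is closed, and $M\times[0,1]$ is a bordism between $(Q,\beta Q)$ and $(M,\emptyset)$.
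\end{proof}

\subsection{Cycles and $K$-theory}
In \cite{Dee}, a map or a bundle on a $P$-manifold is given by one on $Q$ and one on $\beta Q$, identified over $\partial Q$. By patching \cite[Section 2]{Mil}, this is just a map or a bundle on $\hat Q$. So the $K$-theory of a $P$-manifold is $K^0(\hat Q;A)=K_0(C(\hat Q)\otimes A)$, and the definitions in \cite[Section 3]{Dee} read as follows.

\begin{define}
A \emph{cycle} over $X$ is a triple $z=(Q,\xi,f)$, where $Q$ is a $P$-manifold, $\xi\in K^0(\hat Q;A)$, and $f:\hat Q\to X$ is continuous. Let $B^P_*(X)$ be the group of bordism classes of cycles.

Let $E$ be a \spinc-vector bundle of even rank over $\hat Q$. The \emph{modification} $z^E$ is the sphere bundle of $E\oplus{\bf 1}$, with the pullback of $\xi$ times the Bott class, and the pullback of $f$. Let $R^P(X)\subseteq B^P_*(X)$ be the subgroup generated by all differences $z-z^E$, and put
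\[
K_*(X;P;A)=B^P_*(X)/R^P(X).
\]
Using only closed manifolds, one defines $B_*(X)$, $R(X)$ and $K_*(X;A)=B_*(X)/R(X)$ in the same way.
\end{define}

Let $\cK_A$ be a classifying space for $K^0(\,\cdot\,;A)$; for instance, $\cK_\C=\Z\times BU$. Since homotopic maps are bordant,
\[
B_*(X)=\Omega_*(X\times\cK_A),\qquad B^P_*(X)=\Omega^P_*(X\times\cK_A).
\]
Thus Lemma \ref{lem:baas} applies to these groups. The maps $\Phi$, $r$ and $\delta$ commute with modification, so they descend to the $K$-homology groups.

For nonsingular cycles we use the Baum-Douglas isomorphism: the map
\[
K_*(X;A)\to KK^*(C(X),A),\qquad (M,\xi,f)\mapsto f_*(\xi\cap[D_M]),
\]
where $D_M$ is the Dirac operator, is a natural isomorphism. This is \cite[Theorem 2.3.3]{Wal}; see also \cite{BHS, Jak}, and see \cite[Section 4.2]{Rav} for the passage from bundles to $K$-theory classes. We need only two consequences.
\begin{enumerate}
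\item[(K1)] For $A=\C$, the index identifies $K_0(pt)$ with $\Z$, and $K_1(pt)=0$.
\item[(K2)] The functor $K_*(\,\cdot\,;A)$ is a homology theory on finite CW-complexes, whose suspension isomorphisms are given by products with spheres.
\end{enumerate}
Being a bordism theory, $B_*$ also has property (K2).

The even-dimensional part $\Lambda$ of $\Omega_*(\cK_\C)$ is a commutative ring. Its elements are represented by pairs $a=(M,\eta)$ with $\eta\in K^0(M)$, and they act on cycles by Cartesian product. The maps $\Phi$, $r$ and $\delta$ are $\Lambda$-linear, and $R(X)$ and $R^P(X)$ are submodules. A modification of $a$ gives a modification of $a\times z$. Hence, by (K1),
\begin{equation}\label{eq:action}
a\ \text{acts on $K_*(X;A)$ and $K_*(X;P;A)$ as multiplication by }{\rm ind}(a).
\end{equation}
For the same reason, $\Phi$ is multiplication by $k$ on $K_*(X;A)$. When $p=1$, multiplication by $k$ means the zero map of odd degree.

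\subsection{Moore spaces}
Let $Y=S^1\cup D^{p+2}$, where the attaching map has degree $k$ if $k\neq0$ and is constant if $k=0$. Let $y_0\in S^1$ be the base point and $c$ the centre of the top cell. For $h_*=B_*$ or $h_*=K_*(\,\cdot\,;A)$, put
\[
\widetilde h_*(X\times Y)=h_*(X\times Y)/h_*(X\times y_0).
\]
By (K2), the cofibre sequence $S^{p+1}\to S^1\to Y\to S^{p+2}\to S^2$ gives the Puppe exact sequence
\begin{equation}\label{eq:puppe}
\cdots\to h_{*-p}(X)\xrightarrow{\ k\ }h_*(X)\xrightarrow{\ \iota\ }\widetilde h_{*+1}(X\times Y)\xrightarrow{\ \theta\ }h_{*-p-1}(X)\to\cdots
\end{equation}
Here $\iota$ is the product with the circle $S^1\subseteq Y$, and $\theta$ collapses this circle and desuspends. Both are compatible with the quotient map $B_*\to K_*(\,\cdot\,;A)$. On $B_*$, the map $\theta$ has its usual description: make the $Y$-component of the map transverse to $c$, and restrict the cycle to the preimage of $c$.

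\section{Comparison of geometric models}\label{sec:main}
\begin{define}\label{def:adm}
We call $P$ \emph{admissible} if its stable normal bundle is trivial as a real vector bundle and at least one of the following holds:
\begin{enumerate}
\item the \spinc-structure of $P$ is induced by a stable framing;
\item all components of $P$ have the same dimension;
\item $p=1$.
\end{enumerate}
\end{define}

\begin{remark}
Condition (1) says that the stable normal bundle is trivial as a \spinc-bundle. This is the sense in which triviality is used in \cite{Dee}, where modification by the normal bundle of $P$ is identified with a product with a sphere. Conditions (2) and (3) allow an arbitrary \spinc-structure. If none of the three holds, the Bockstein sequence can fail to be exact (Example \ref{ex:fail}).
\end{remark}

Admissibility is used only in the next lemma.

\begin{lemma}\label{lem:divide}
If $P$ is admissible, there are $u,v\in\Lambda$, both of index one, such that $v\times P=k\,u$ in $\Omega_*(\cK_\C)$.
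\end{lemma}
\begin{proof}
Choose a stable framing of $P$ compatible with its orientation; in case (1), take the given one. The \spinc-structure of $P$ is the framed one twisted by a line bundle $L$, which in case (1) we take to be trivial. By the index theorem, $k=\int_Pe^{c_1(L)}$.

We choose a stably framed manifold $U$ with a line bundle, again written $L$. If $L$ is trivial on $P$, or if $p=1$, let $U$ be a point. Otherwise $P$ has a single dimension $2m$, and we let $U=(S^2)^m$, with the exterior product of line bundles of degree one. In both cases $U$ has index one when twisted by $L$, and $N=P\sqcup(-kU)$ satisfies $\int_Nc_1(L)^j=0$ for all $j\geq0$.

Use $L$ to regard $N$ as a framed manifold over $Z=\CP^\infty$. Its fundamental class vanishes in $H_*(Z;\mathbb{Q})$. Rationally, framed bordism is ordinary homology (Serre), so $N$ is a torsion element of $\Omega^{\rm fr}_*(Z)$. Its image in the torsion-free group $K_*(Z)$ is therefore zero. Here $K_*$ is the homology theory of the $K$-theory spectrum \cite{Whi}. By the Pontryagin-Thom construction, and with integer grading,
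\[
K_j(Z)=\varinjlim_n\ \Omega^{\rm fr}_{j+2n}(Z\times\cK_\C)\big/\Omega^{\rm fr}_{j+2n}(Z).
\]
The image of $N$ is represented at stage $n$ by $b_n\times N$, where $b_n$ is $S^{2n}$ with its Bott class. So for large $n$, the class $b_n\times N$ lies in the summand $\Omega^{\rm fr}_*(Z)$. Its projection to that summand is $S^{2n}\times N$, which bounds. Hence $b_n\times N=0$ in $\Omega^{\rm fr}_*(Z\times\cK_\C)$.

Twist the \spinc-structure of a framed null-bordism by the line bundle pulled back from $Z$. This gives $b_n\times P=k\,(b_n\times U)$ in $\Omega_*(\cK_\C)$. Take $v=b_n$ and $u=b_n\times U$.
\end{proof}

Fix such $u$ and $v$, and cycles representing them.

\begin{lemma}\label{lem:w}
There is a cycle $w=(W,\eta,g)$ over $Y$, with coefficients in $\C$, such that
\begin{enumerate}
\item its restriction to $\beta W$ is $\pm v\times S^1$, mapped to $Y$ by projection onto $S^1$;
\item the map $g$ is transverse to $c$, and the restriction of $w$ to $g^{-1}(c)$ is $\pm u$.
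\end{enumerate}
\end{lemma}
\begin{proof}
There is a manifold $\Sigma$ over $Y$ whose boundary is $k$ copies of $S^1\subseteq Y$ and which meets $c$ once, transversally. If $k=0$, take the sphere $S^{p+2}\subseteq Y$. If $k\ne0$, take the $2$-cell together with a bordism, over $S^1$, from its attaching map to $k$ copies of the identity.

By Lemma \ref{lem:divide}, there is a bordism $W_1$ over $\cK_\C$ from $k\,u$ to $v\times P$. Glue $W_1\times S^1$ to $u\times\Sigma$ along $k\,u\times S^1$. The result is a manifold over $Y\times\cK_\C$ with boundary $v\times P\times S^1=\pm(v\times S^1)\times P$. On this boundary the map does not depend on the coordinate in $P$, so we have a cycle. Only the piece $u\times\Sigma$ meets $c$.
\end{proof}

\begin{define}\label{def:rho}
For a cycle $z=(Q,\xi,f)$ over $X$, form the closed manifold
\begin{equation}\label{eq:glue}
M=(Q\times\beta W)\ \cup_{\beta Q\times\beta W\times P}\ \pm(\beta Q\times W),
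\end{equation}
where the sign is chosen so that the \spinc-structures match. Each piece maps to $\hat Q\times\hat W$. On the common boundary, both maps are the projection to $\beta Q\times\beta W$. So they define a map $j:M\to\hat Q\times\hat W$, and we obtain a nonsingular cycle over $X\times Y$,
\[
\rho(z)=\big(M,\ j^*(\xi\boxtimes\eta),\ (f\times g)\circ j\big).
\]
\end{define}

If $(\bar Q,\beta\bar Q)$ is a null-bordism of $z$, then the same formulas, with $\bar Q$ and $\beta\bar Q$ in place of $Q$ and $\beta Q$, give a null-bordism of $\rho(z)$. Thus we have a $\Lambda$-linear map
\[
\rho:B^P_*(X)\to\widetilde B_{*+1}(X\times Y),
\]
natural in $X$ and $A$. It satisfies
\begin{equation}\label{eq:rules}
\rho(z^E)=\rho(z)^E,\qquad \rho\circ r=\pm\,\iota\circ v,\qquad \theta\circ\rho=\pm\,u\circ\delta,
\end{equation}
where on the right of the first equation $E$ is pulled back along $M\to\hat Q$. The first equation is immediate from \eqref{eq:glue}. The second is Lemma \ref{lem:w}(1), because $M=Q\times\beta W$ when $\beta Q$ is empty. The third is Lemma \ref{lem:w}(2), because the preimage of $c$ in $M$ is $\beta Q\times g^{-1}(c)$.

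\begin{theorem}\label{thm:moore}
If $P$ is admissible, then $\rho$ induces an isomorphism
\[
K_*(X;P;A)\cong\widetilde K_{*+1}(X\times Y;A),
\]
natural in $X$ and $A$. On these groups, $\rho\circ r=\pm\iota$ and $\theta\circ\rho=\pm\delta$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:divide} and \eqref{eq:rules}, the following diagram of $\Lambda$-modules commutes up to sign:
\[
\minCDarrowwidth18pt
\begin{CD}
B_*(X) @>\Phi>> B_*(X) @>r>> B^P_*(X) @>\delta>> B_*(X) @>\Phi>> B_*(X)\\
@VVuV @VVvV @VV\rho V @VVuV @VVvV\\
B_*(X) @>k>> B_*(X) @>\iota>> \widetilde B_*(X\times Y) @>\theta>> B_*(X) @>k>> B_*(X).
\end{CD}
\]
Its rows are exact by Lemma \ref{lem:baas} and \eqref{eq:puppe}. Let $S\subseteq\Lambda$ be the multiplicative set generated by $u$ and $v$. Localization is exact, so the Five Lemma shows that
\begin{equation}\label{eq:local}
\rho:S^{-1}B^P_*(X)\to S^{-1}\widetilde B_{*+1}(X\times Y)\ \text{ is an isomorphism for every }X.
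\end{equation}

Let $\widetilde R$ be the image of $R(X\times Y)$ in $\widetilde B_*(X\times Y)$. By \eqref{eq:action}, the elements of $S$ act as the identity on the two groups in the theorem. These groups are therefore the quotients of the two sides of \eqref{eq:local} by $S^{-1}R^P(X)$ and $S^{-1}\widetilde R$. The first equation in \eqref{eq:rules} gives $\rho(R^P(X))\subseteq\widetilde R$. It remains to show that, for each generator $m-m^E$ of $\widetilde R$, there is an $s\in S$ with $s(m-m^E)\in\rho(R^P(X))$.

Write $m=(M,\xi,(f_X,f_Y))$, so that $E$ is a bundle over $M$. Consider the cycle $m_0=(M,\xi,({\rm id}_M,f_Y))$ over $M\times Y$. By \eqref{eq:local}, with $M$ in place of $X$, there are $s\in S$ and $z\in B^P_*(M)$ such that
\[
s\,m_0=\rho(z)\quad\text{in }\widetilde B_*(M\times Y).
\]
Every cycle and every bordism over $M$ or $M\times Y$ can be modified by the pullback of $E$. This defines $\Lambda$-linear endomorphisms $T$ of $B^P_*(M)$ and $\widetilde B_*(M\times Y)$, and $T\rho=\rho T$ by \eqref{eq:rules}. Hence $s(m_0-Tm_0)=\rho(z-Tz)$. Pushing forward along $f_X:M\to X$, we get
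\[
s(m-m^E)=\rho\big((f_X)_*(z-Tz)\big)\in\rho(R^P(X)),
\]
as required. The last assertion follows from \eqref{eq:rules} and \eqref{eq:action}.
\end{proof}

We can now read off \cite[Theorems 3.10 and 3.11]{Dee}.

\begin{theorem}[Bockstein sequence]\label{thm:bock}
For every admissible $P$, finite CW-complex $X$ and unital $C^*$-algebra $A$, there is an exact sequence
\[
\begin{CD}
K_0(X;A) @>\Phi>> K_p(X;A) @>r>> K_p(X;P;A)\\
@A\delta AA @. @VV\delta V\\
K_{p+1}(X;P;A) @<r<< K_{p+1}(X;A) @<\Phi<< K_1(X;A).
\end{CD}
\]
\end{theorem}
\begin{proof}
The map $\Phi$ is multiplication by $k$. So Theorem \ref{thm:moore} identifies this sequence, up to signs, with \eqref{eq:puppe} for $h_*=K_*(\,\cdot\,;A)$.
\end{proof}

\begin{theorem}[Uniqueness]\label{thm:unique}
Let $P$ and $P'$ be admissible. Suppose that, with their trivial line bundles, they define the same class in $K_p(pt)$. Then there is an isomorphism $K_*(X;P;A)\cong K_*(X;P';A)$, natural in $X$ and $A$.
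\end{theorem}
\begin{proof}
The two manifolds have the same $p$ and $k$, and hence the same $Y$. Apply Theorem \ref{thm:moore} to each of them.
\end{proof}

\section{The assembly map}
Let $\Gamma$ be a discrete group for which $B\Gamma$ is a finite CW-complex, and let $\mathcal{L}$ be the Mishchenko bundle over $B\Gamma$. The formula $(Q,\xi,f)\mapsto(Q,\xi\otimes f^*\mathcal{L})$ respects bordism and modification. It therefore defines the assembly map
\[
\mu_P:K_*(B\Gamma;P;\C)\to K_*(pt;P;C^*(\Gamma))
\]
of \cite{Dee}. On nonsingular cycles it defines the Baum-Connes map $\mu$. We recover \cite[Theorem 4.2]{Dee} by the argument given there.

\begin{cor}
If $P$ is admissible and $\mu$ is an isomorphism, then so is $\mu_P$.
\end{cor}
\begin{proof}
The formula commutes with $\Phi$, $r$ and $\delta$ on cycles. Apply the Five Lemma to the sequences of Theorem \ref{thm:bock}.
\end{proof}

\section{Examples}
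\begin{ex}
Let $P$ be admissible. If $k\neq0$, then $Y$ is the mod $k$ Moore space, and Theorem \ref{thm:moore} identifies $K_*(X;P;A)$ with $K_*(X;A)$ taken with coefficients in $\Z/k\Z$. If $k=0$, then $Y=S^1\vee S^{p+2}$, and there is a natural splitting
\[
K_*(X;P;A)\cong K_*(X;A)\oplus K_{*-p-1}(X;A).
\]
These two cases contain the groups computed in \cite[Section 5]{Dee} for finite sets and for spheres.

The splitting also settles the case where $P$ and $P'$ have different parities and both represent zero in $K_*(pt)$. Their groups are then naturally isomorphic as ungraded groups. They need not be isomorphic as graded groups, as $X=pt$ and $A=\C$ show.
\end{ex}

\begin{ex}\label{ex:fail}
Let $P=pt\sqcup(-\CP^1)$, where $\CP^1$ has the \spinc-structure of a complex manifold. Its stable normal bundle is trivial as a real bundle, and $p=0$, but $P$ is not admissible. Take $X=pt$ and $A=\C$. Since $k=1-1=0$, the map $\Phi$ vanishes on $K_0(pt)=\Z$.

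On $B_*(pt)$, however, $\Phi$ is injective. Indeed, suppose that $m\times P=0$, and let $m_i$ be the $i$-dimensional part of $m$. Then $m_i=m_{i-2}\times\CP^1$ for all $i$, so every $m_i$ is zero by induction. By Lemma \ref{lem:baas}, $\delta=0$ on bordism groups, and hence on $K$-homology. So the Bockstein sequence is not exact for this $P$.
\end{ex}

\section{Generalizations}
The results of Section \ref{sec:main} hold for every $P$ that satisfies the conclusion of Lemma \ref{lem:divide}, whatever its normal bundle. For example, they hold when $P$ is a \spinc-boundary; take $u=v=1$. They also hold when $P$ consists of $k$ copies of a manifold $U$ of index one, such as $\CP^n$; take $v=1$ and $u=U$. We have not treated the variant in \cite[Section 6]{Dee}, where $P$ carries an additional vector bundle.

\end{document}
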